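\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[in]{fullpage}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\M}{\mathcal{M}}
\newcommand{\Mb}{\overline{\mathcal{M}}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\V}{\mathbb{V}}
\newcommand{\DM}{\mathsf{FT}(H_\ast(\overline{\mathcal{M}}))}
\newcommand{\pH}{\mathfrak{p}H_\ast(\mathcal{M})}
\newcommand{\gr}{\mathfrak{gr}}
\newcommand{\se}{\mathsf{e}}
\newcommand{\sw}{\mathsf{w}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Sym}{Sym}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title{A short construction of the first Massey products on $H_\ast(\M)$}
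\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ward determined the first higher operations which the Feynman transform of $H_\ast(\Mb_{g,n})$ induces on $H_\ast(\M_{g,n})$. We give a short proof of his theorem. The required $\infty$-quasi-isomorphism is obtained by dividing each coefficient of Getzler's relation equally between the two edges of its graph.
\end{abstract}
\maketitle

\section{Introduction}

Let $H_\ast(\Mb)$ be the modular operad formed by the rational homology of the moduli spaces $\Mb_{g,n}$ of stable curves. Its Feynman transform $\DM$ is a dg $\mathfrak{K}$-modular operad \cite{GK}. Let $\pH$ be the collection of the groups $H_k(\M_{g,n})$, placed in degree $k-(6g+2n-6)$. Deligne's weight spectral sequence relates the two; see \cite[Proposition 6.11]{GK} and \cite[Section 2]{PW}.

\begin{theorem}\label{deligne}\cite{Del,GK}
The homology of $\DM$ is isomorphic to $\pH$ as a stable $\mathbb{S}$-module. In biarity $(g,n)$, the summand carried by graphs with $r$ edges and with vertex labels of total cohomological degree $s$ is $\gr^W_sH_c^{r+s}(\M_{g,n})$.
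\end{theorem}

Alm and Petersen showed that $\DM$ is not formal \cite[Proposition 1.11]{AP}. Its homotopy type is instead recorded by higher operations on $\pH$, indexed by graphs with several edges, which form a weak $\mathfrak{K}$-modular operad in the sense of \cite{WardMP}. The first of these land in biarity $(1,4)$, and Ward computed them. In the following statement, $\omega$ is any generator of $\gr^W_4H_3(\M_{1,4})$, which will be shown to be a line. The graphs $\delta_\bullet$ are described in Section~\ref{graphs}.

\begin{theorem}\label{main}\cite[Theorem 1.5]{Ward}
Let $\se,\sw\in\Q$ with $\se\neq0$. Let $\mu_\bullet\colon H_0(\M)(\delta_\bullet)\to\gr^W_4H_3(\M_{1,4})$ send the product of point classes to $c_\bullet\omega$, where
\begin{equation}\label{table}
\begin{array}{c|c|c|c|c|c|c|c|c|c}
\delta_\bullet&\delta_{2,2}&\delta_{2,3}&\delta_{3,4}&\delta_{2,4}&\delta_{0,4}&\delta_{0,3}&\delta_{0,2}&\delta_\alpha&\delta_\beta\\ \hline
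c_\bullet&12\se&-4\se&6\se&-2\se&\se+6\sw&\se+3\sw&\sw&-3\sw&-2\se-4\sw
\end{array}
\end{equation}
Together with the one-edged operations, these make $\pH$ a $(1,4)$-truncated weak $\mathfrak{K}$-modular operad, and there is an explicit $(1,4)$-truncated $\infty$-quasi-isomorphism
\[
f\colon\DM\stackrel{\sim}{\rightsquigarrow}\pH.
\]
\end{theorem}

The proof in \cite{Ward} computes the homology of $\DM(1,n)$ for $n\le 4$ row by row, using Euler characteristics and theorems of Harer, Petersen and Chan--Galatius--Payne. It then finds bases and matrices for a complex with terms of dimensions $6$, $14$ and $7$, and defines and checks $f$ by tables.

The proof given here needs none of these computations. It has three steps.
\begin{enumerate}
\item Three Gysin sequences show that, in this range, the point classes generate all of $\pH$ except for at most a line (Lemma~\ref{weights}).
\item Assigning $c_\delta/2$ to each edge of each two-edged graph $\delta$ determines $f$. The only differential condition which does not hold by construction is the relation $\sum c_\delta[\delta]=0$ in $H_4(\Mb_{1,4})$ (Lemma~\ref{key}).
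\item The graph $\delta_{2,2}$ carries a triple Massey product, which $f$ sends to $-12\se\,\omega$ (Lemma~\ref{massey}). So the missing line exists, it is $S_4$-invariant, and $f$ is bijective on it.
\end{enumerate}
The outside inputs are Theorem~\ref{deligne}, which is needed to state the result, the validity of Getzler's two relations (Theorem~\ref{getzler}), and the classical Hodge theory recalled in Section~\ref{wsec}. The relations are also an input in \cite{Ward}, and they are necessary for $f$ to exist (Remark~\ref{converse}). No result of \cite{Ward} is used.

Several ideas come from earlier work. The strict map $f^0$ below, and the plan of correcting it on graphs with at most one edge, are Ward's. He also explained \eqref{table}, after the fact, as a combination of Getzler's relations, and for $\sw=0$ the equal division of coefficients is visible in his last table. The content of Lemma~\ref{weights} is known from Petersen \cite[Sections 2 and 3]{Pet}; see also \cite{Gor}. We reprove it using the same fibration over $\M_{1,1}$, with Gysin sequences in place of the Cohen--Taylor spectral sequence. Triple Massey products in operads were used by Livernet \cite{Liv}.

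\tableofcontents

\section{Weak modular operads and the Feynman transform}

This section fixes notation; the definitions are those of \cite{GK}, \cite{WardMP} and \cite[Section 2]{Ward}. Coefficients are rational, differentials have degree $-1$, and the Koszul sign rule is in force.

\subsection{Modular graphs}\label{graphs}
Let $\Gamma(g,n)$ be the set of isomorphism classes of stable graphs of genus $g$ with $n$ labeled legs, and $\Gamma(g,n)_r$ the subset of those with $r$ edges. Types $(g,n)$ are ordered lexicographically. Everything below is $(1,4)$-truncated, meaning that only types $(g,n)\le(1,4)$ are considered.

A connected subgraph, possibly a single vertex, is regarded as a stable graph whose legs are the remaining half-edges at its vertices. We will use that \emph{a proper connected subgraph of a graph of type $\le(1,4)$ has type $<(1,4)$}. Indeed, if the subgraph has genus one, the rest of the graph consists of trees, each carrying at least two legs.

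The set $\Gamma(1,4)_2$ consists of nine $S_4$-orbits $\delta_\bullet$, named as in \cite{Get}. Say that a loop has size $0$, and that a separating edge has size $i$ if its genus zero side carries $i$ legs. The graphs in $\delta_{i,j}$ have edges of sizes $i$ and $j$. Those in $\delta_\alpha$ and $\delta_\beta$ have two vertices joined by two edges, with the legs distributed as $1+3$ and $2+2$ respectively. For $\delta\in\delta_\bullet$ we put $c_\delta=c_\bullet$.

\subsection{Weak modular operads and $\infty$-morphisms}
For a stable $\mathbb{S}$-module $A$, let $A(\gamma)=\bigotimes_vA(v)$, the product over the vertices of $\gamma$, and let
\[
BA(g,n)=\bigoplus_{\gamma\in\Gamma(g,n)}A(\gamma)_{\Aut(\gamma)} .
\]
We identify $A(g,n)$ with the summand of the corolla. If $\cQ$ is a dg $\mathfrak{K}$-modular operad, composition along an edge $e$ is a map $\nu_e\colon\cQ(\gamma)\to\cQ(\gamma/e)$ of degree $-1$. On $B\cQ$ the operator $\nu=\sum_e\nu_e$ satisfies
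\begin{equation}\label{bar}
\nu^2=0,\qquad d\nu+\nu d=0 .
\end{equation}

Let $\cP$ be a stable $\mathbb{S}$-module with zero differential. A weak $\mathfrak{K}$-modular operad structure on $\cP$ is an equivariant family of degree $-1$ maps $\mu_\gamma\colon\cP(\gamma)_{\Aut(\gamma)}\to\cP(g,n)$, for $\gamma\in\Gamma(g,n)$ with at least one edge, such that
\begin{equation}\label{weak}
\sum_N\mu_{\gamma/N}\circ_N\mu_N=0 .
\end{equation}
Here $N$ runs over the proper connected subgraphs of $\gamma$ with at least one edge.

An $\infty$-morphism $\cQ\rightsquigarrow\cP$ is an equivariant degree $0$ map $f\colon B\cQ\to\cP$, with components $f_\gamma$, which satisfies on each $\cQ(\gamma)$ the differential condition
\begin{equation}\label{dcond}
f\circ(d+\nu)=\sum_{F}\mu_{\gamma/F}\circ\bigotimes_Nf_N .
\end{equation}
Here $F$ runs over the proper subsets of the set of edges of $\gamma$, and $N$ over the connected components of the subgraph having all the vertices of $\gamma$ and the edges $F$. It is an $\infty$-quasi-isomorphism if its corolla components are quasi-isomorphisms.

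\subsection{The Feynman transform}
Let $\Mb_\gamma=\prod_v\Mb_{g(v),n(v)}$, and let $\xi_\gamma\colon\Mb_\gamma\to\Mb_{g,n}$ be the gluing map. From now on $\cQ=\DM$. This is the free $\mathfrak{K}$-modular operad on the spaces $H^s(\Mb_{g,n})$, placed in degree $-s$. In particular $H^\ast(\Mb_\gamma)\subset\cQ(\gamma)$. The differential of a generator $a\in H^\ast(\Mb_{g,n})$ is
\begin{equation}\label{ftd}
da=\nu a_1,\qquad\text{where}\quad a_r=\sum_{\gamma\in\Gamma(g,n)_r}\frac{\xi_\gamma^\ast a}{|\Aut(\gamma)|}\in B\cQ(g,n).
\end{equation}

\begin{lemma}\label{count}
We also have $da_1=\nu a_2$.
\end{lemma}
\begin{proof}
Both sides equal $\sum|\Aut(\delta,e)|^{-1}\nu_e\xi_\delta^\ast a$, summed over isomorphism classes of two-edged graphs $\delta$ with a chosen edge $e$. For $\nu a_2$ this is the orbit--stabilizer formula for $\Aut(\delta)$ acting on edges.

The terms of $da_1$ are indexed by a one-edged graph $\gamma$ and an expansion of one of its vertices into a one-edged graph $\gamma'$. Such a term has coefficient $(|\Aut(\gamma)||\Aut(\gamma')|)^{-1}$. The $\Aut(\gamma)$-orbits of expansions are the classes $(\delta,e)$ with $\delta/e\cong\gamma$, and the stabilizers are $\Aut(\delta,e)/\Aut(\gamma')$. So each orbit has total coefficient $|\Aut(\delta,e)|^{-1}$.
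\end{proof}

Let $u_\gamma\in H^\ast(\Mb_\gamma)$ be the top degree class dual to the orbifold fundamental class; for a corolla we write $u_{g,n}$. Put $\cP=H_\ast(\cQ)$, with its induced one-edged operations $\mu_\gamma$. As in \cite{Ward}, we identify $\cP$ with $\pH$ by Theorem~\ref{deligne}, in such a way that $[u_{g,n}]$ is the class of a point. The argument applies to any such identification.

\subsection{Getzler's relations}
For $\delta\in\Gamma(1,4)_2$, let $[\delta]=\xi_{\delta\ast}[\Mb_\delta]/|\Aut(\delta)|$ be the orbifold class of the corresponding closed stratum. Let $[\delta_\bullet]$ be the sum of these classes over an orbit.

\begin{theorem}\label{getzler}\cite[Lemma 1.1 and Theorem 1.8]{Get}
In $H_4(\Mb_{1,4})$,
\begin{gather*}
12[\delta_{2,2}]-4[\delta_{2,3}]+6[\delta_{3,4}]-2[\delta_{2,4}]+[\delta_{0,4}]+[\delta_{0,3}]-2[\delta_\beta]=0,\\
6[\delta_{0,4}]+3[\delta_{0,3}]+[\delta_{0,2}]-3[\delta_\alpha]-4[\delta_\beta]=0 .
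\end{gather*}
\end{theorem}

Taking $\se$ times the first relation plus $\sw$ times the second, we see that the $S_4$-invariant function $c$ satisfies
\begin{equation}\label{hyp}
\sum_{\delta\in\Gamma(1,4)_2}c_\delta[\delta]=0\qquad\text{and}\qquad c_{2,2}\neq0 .
\end{equation}
Nothing else about the table will be used.

\begin{remark}
The numbers in \eqref{table} refer, here as in \cite{Ward}, to Getzler's normalization of the strata, and the conventions above are chosen to match it. One may also define the Feynman transform without the denominators in \eqref{ftd}. In our range this only doubles the loop term, and multiplying the genus $g$ generators by $2^{-g}$ is an isomorphism from $\cQ$ to that version.
\end{remark}

\section{Analysis of $\DM$}

\subsection{The bigrading and the map $f^0$}
Let $m=3g-3+n$. Let $\cQ(g,n)^{r,s}$ be spanned by the graphs with $r$ edges whose labels have total cohomological degree $s$. We call $s$ the internal degree, and $t=2m-2r-s$ the \emph{defect}. Since $\Mb_\gamma$ has real dimension $2m-2r$, we have $t\ge0$, with equality exactly when all labels have top degree. The defect is additive under composition, and $d$ lowers it by $2$.

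Write $\cP=\cP^0\oplus\cP^+$ for the parts of zero and of positive defect. Every element of $\cQ$ of defect zero is a cycle. Taking the class of the defect zero component therefore defines a map of dg $\mathfrak{K}$-modular operads
\[
f^0\colon\cQ\to\cP ,
\]
which induces on homology the projection to $\cP^0$.

By Theorem~\ref{deligne} and Poincar\'e duality, $\cP(g,n)^{r,s}$ is dual to $\gr^W_{2m-s}H^k(\M_{g,n})$ with $k=2m-r-s$. It is denoted $\gr^W_{2m-s}H_k(\M_{g,n})$. Since $2m-s=2k-t$, we get
\begin{equation}\label{defect}
\dim\cP^+(g,n)=\dim L(\M_{g,n}),\qquad\text{where}\quad L(X)=\bigoplus_kW_{2k-1}H^k(X).
\end{equation}

\subsection{Weights for $(g,n)\le(1,4)$}\label{wsec}
We recall three classical facts. The stacks involved are finite quotients of smooth varieties, so mixed Hodge theory applies to them as usual.
\begin{itemize}
\item[(a)] If $Z$ is a smooth closed divisor in a smooth $X$, the Gysin sequence
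\[
H^k(X)\to H^k(X\setminus Z)\to H^{k-1}(Z)(-1)\to H^{k+1}(X)
\]
remains exact after applying any $W_i$ \cite{Del}. Hence $L(X)\to L(X\setminus Z)\to L(Z)$ is exact.
\item[(b)] The cohomology of a hyperplane complement, such as $\M_{0,n}$, is generated by logarithmic one-forms \cite{Bri}, so its $H^k$ is pure of weight $2k$.
\item[(c)] Let $\V$ be the local system on $\M_{1,1}$ with fiber $H^1(E)$ at the elliptic curve $E$. Then $H^\ast(\M_{1,1})=\Q$. By the Eichler--Shimura isomorphism, $H^\ast(\M_{1,1},\Sym^2\V)$ is $\Q(-3)$ in degree $1$, spanned by the Eisenstein series of weight four. The Leray spectral sequence respects mixed Hodge structures. See \cite{Zuc}, or the summary in \cite[Section 2]{Pet}.
\end{itemize}

\begin{lemma}\label{weights}
We have $\cP^+(g,n)=0$ for $(g,n)<(1,4)$, and $\dim\cP^+(1,4)\le1$. Moreover $H_1(\M_{1,3})=0$.
\end{lemma}
\begin{proof}
We use \eqref{defect}. Genus zero is settled by (b). For $0\le j\le3$, let $X_j\to\M_{1,1}$ be the $j$-th fiber power of the universal punctured elliptic curve. The degree $q$ cohomology of the fiber $(E\setminus0)^j$ is a sum of copies of $\V^{\otimes q}$, one for each $q$-element set of factors. Odd $q$ contribute nothing to the Leray spectral sequence, because the elliptic involution acts by $-1$. Since $\V^{\otimes2}=\Q(-1)\oplus\Sym^2\V$, fact (c) gives
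\[
H^0(X_j)=\Q,\qquad H^2(X_j)=\Q(-1)^{\binom j2},\qquad H^3(X_j)=\Q(-3)^{\binom j2},
\]
and all other groups vanish. So $L(X_j)=H^2(X_j)$. This space has as a basis the classes of the diagonals $\Delta_{ab}\cong X_{j-1}$. Indeed, on a fiber, $[\Delta_{ab}]$ restricts to the nonzero $H^1\otimes H^1$ component of the diagonal of $E$, in the copy of $\V^{\otimes2}$ indexed by $\{a,b\}$.

Now $\M_{1,j+1}$ is the complement of the diagonals in $X_j$, so the restriction $L(X_j)\to L(\M_{1,j+1})$ is zero. In particular $L$ vanishes for $\M_{1,1}=X_0$ and $\M_{1,2}=X_1$. Applying (a) to $\Delta_{12}\subset X_2$ shows that $L(\M_{1,3})$ embeds in $L(X_1)=0$. The same sequence gives $H^1(\M_{1,3})=0$, because $H^1(X_2)=0$ and $[\Delta_{12}]\ne0$.

Finally let $Y=X_3\setminus\Delta_{12}$. The complement of $\M_{1,4}$ in $Y$ consists of two disjoint copies of $\M_{1,3}$, so $L(Y)\to L(\M_{1,4})$ is onto by (a). It vanishes on the image of $L(X_3)$. By (a) again, the quotient of $L(Y)$ by that image embeds in $L(X_2)$, which is a line.
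\end{proof}

\subsection{The internal degree $4$ part in biarity $(1,4)$}
An element of $B\cQ(1,4)$ is a combination of graphs whose vertices are labeled by further graphs. Call the edges of the former \emph{outer} and those of the latter \emph{inner}. Thus $d$ creates an inner edge, while $\nu$ turns an outer edge into an inner one. Both preserve internal degree.

Let $B_{p,q}\subset B\cQ(1,4)$ be the part of internal degree $4$ with $p$ outer and $q$ inner edges. It lies in degree $-4-q$, and $B_{0,q}=\cQ(1,4)^{q,4}$. For dimension reasons $B_{p,q}=0$ if $p+q>2$, and all labels have top degree if $p+q=2$. The pieces which concern us form a zigzag
\[
H^4(\Mb_{1,4})=B_{0,0}\xrightarrow{\ d\ }B_{0,1}\xleftarrow[\cong]{\ \nu\ }B_{1,0}\xrightarrow{\ d\ }B_{1,1}\xleftarrow{\ \nu\ }B_{2,0}.
\]
The second arrow is an isomorphism because $\cQ$ is free: its source and target are both the sum of $H^4(\Mb_\gamma)_{\Aut(\gamma)}$ over $\gamma\in\Gamma(1,4)_1$. The space $B_{2,0}$ has basis $u_\delta$, for $\delta\in\Gamma(1,4)_2$. The space $B_{1,1}$ has basis $\nu_eu_\delta$, indexed by isomorphism classes of pairs $(\delta,e)$. No automorphism acts by a sign on these elements, as the labels are even and there is at most one inner edge.

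\begin{definition}\label{phi}
Let $\varphi\colon B\cQ(1,4)\to\Q$ be the linear function which is zero outside $B_{1,1}\oplus B_{0,1}$ and is given on these two summands by
\[
\varphi(\nu_eu_\delta)=\tfrac12c_\delta,\qquad\qquad\varphi(\nu b)=-\varphi(db)\quad\text{for }b\in B_{1,0}.
\]
\end{definition}

The function $\varphi$ is $S_4$-invariant, since $c$ is. Written out for $b\in H^4(\Mb_\gamma)$, the second formula is
\begin{equation}\label{closed}
\varphi(\nu b)=-\frac12\sum_Dc_{\delta(D)}\int_Db ,
\end{equation}
where $D$ runs over the boundary divisors of the orbifold $\Mb_\gamma$, and $\delta(D)$ is the two-edged graph determined by $D$.

\begin{lemma}\label{key}
The function $\varphi\circ(d+\nu)$ sends $u_\delta$ to $c_\delta$, and it vanishes on all summands of $B\cQ(1,4)$ other than $B_{2,0}$. In particular $\varphi$ vanishes on the boundaries of $\cQ(1,4)$.
\end{lemma}
\begin{proof}
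Only $B_{2,0}$, $B_{1,0}$ and $B_{0,0}$ map to the support of $\varphi$. On $B_{2,0}$ we have $du_\delta=0$ and $\varphi(\nu u_\delta)=\frac12c_\delta+\frac12c_\delta$. On $B_{1,0}$ the function vanishes by definition. Let $a\in B_{0,0}$. Then $\nu a=0$ and $a_2=\sum_\delta\langle a,[\delta]\rangle u_\delta$. By \eqref{ftd}, Lemma~\ref{count} and \eqref{hyp},
\begin{equation}\label{chain1}
\varphi(da)=\varphi(\nu a_1)=-\varphi(da_1)=-\varphi(\nu a_2)=-\Big\langle a,\sum_\delta c_\delta[\delta]\Big\rangle=0 .\qedhere
\end{equation}
\end{proof}

\subsection{A triple Massey product}

\begin{lemma}\label{massey}
There is a cycle $\epsilon\in\cQ(1,4)^{1,4}$ with $\varphi(\epsilon)=-c_{2,2}$.
\end{lemma}
\begin{proof}
Let $\delta\in\delta_{2,2}$. It is a chain of three vertices, of types $(0,3)$, $(1,2)$ and $(0,3)$. For either edge $e$ we have $\nu_eu_\delta=z\otimes u_{0,3}$, where $z\in\cQ(1,3)^{1,4}$ is a cycle. The class of $z$ lies in $H_1(\M_{1,3})=0$, so $z$ is a boundary. Hence $\nu u_\delta=dy$ for some $y\in B_{1,0}$. Put $\epsilon=\nu y$. By \eqref{bar} we have $d\epsilon=-\nu dy=-\nu^2u_\delta=0$, and
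\begin{equation}\label{chain2}
\varphi(\epsilon)=-\varphi(dy)=-\varphi(\nu u_\delta)=-c_{2,2}.\qedhere
\end{equation}
\end{proof}

\begin{corollary}\label{line}
The space $\cP^+(1,4)$ is a line with trivial $S_4$-action, equal to $\gr^W_4H_3(\M_{1,4})$. The function induced on it by $\varphi$ is nonzero.
\end{corollary}
\begin{proof}
By Lemma~\ref{key}, $\varphi$ induces an $S_4$-invariant function on $\cP(1,4)$. Since $c_{2,2}\ne0$, it is nonzero on $[\epsilon]\in\cP(1,4)^{1,4}=\gr^W_4H_3(\M_{1,4})$. This class has defect $2$, so it spans $\cP^+(1,4)$ by Lemma~\ref{weights}. A line with a nonzero invariant function is a trivial representation.
\end{proof}

\section{Construction of the $\infty$-quasi-isomorphism}

Fix any generator $\omega$ of $\cP^+(1,4)$. It has degree $-5$.

\subsection{Higher operations}
For $\delta\in\Gamma(1,4)_2$, let $\mu_\delta$ send the product of point classes $[u_\delta]$ to $c_\delta\omega$, and let it vanish whenever some input lies in an $H_k(\M_{g,n})$ with $k>0$. These are the operations of Theorem~\ref{main}. They have degree $-1$, and they are equivariant by Corollary~\ref{line}. All other graphs with more than one edge act by zero.

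\begin{lemma}\label{structure}
With these operations, $\cP$ is a weak $\mathfrak{K}$-modular operad.
\end{lemma}
\begin{proof}
If $\gamma$ has at most two edges, \eqref{weak} involves only one-edged operations, and it holds because it holds in $\cQ$. Suppose $\gamma$ has more edges. A proper subgraph $N$ has type $<(1,4)$, so $\mu_N$ vanishes unless $N$ has one edge. In that case $\mu_N$ takes values in groups $H_k$ with $k>0$. Since $\gamma/N$ has at least two edges, $\mu_{\gamma/N}$ vanishes on such inputs.
\end{proof}

\subsection{Higher morphisms}
Extend $f^0$ to $B\cQ$ by zero on graphs with outer edges, and extend $\varphi$ by zero to types other than $(1,4)$. Define
\begin{equation}\label{f}
f=f^0+\varphi\cdot\omega\colon B\cQ\to\cP .
\end{equation}
This map is equivariant, and it has degree $0$ because $\varphi$ is supported in degree $-5$. Explicitly, its corolla components are $f^0$, corrected on $\cQ(1,4)^{1,4}$ by \eqref{closed} times $\omega$. Its only other nonzero values are $f_{\delta/e}(\nu_eu_\delta)=\frac12c_\delta\,\omega$.

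\subsection{Differential condition}
The following theorem, with Lemma~\ref{structure}, proves Theorem~\ref{main}.

\begin{theorem}
The map \eqref{f} is a $(1,4)$-truncated $\infty$-quasi-isomorphism $\DM\stackrel{\sim}{\rightsquigarrow}\pH$.
\end{theorem}
\begin{proof}
Consider \eqref{dcond} on $\cQ(\gamma)$. Each $N$ on the right has type $<(1,4)$, so $f_N=f^0$ if $N$ has no edges, and $f_N=0$ otherwise. The right side is therefore $\mu_\gamma\circ\bigotimes_vf^0$, read as zero when $\gamma$ is a corolla.

The left side has two terms. Since $f^0$ is a strict dg morphism, $f^0\circ(d+\nu)$ equals $\mu_\gamma\circ\bigotimes_vf^0$ if $\gamma$ has exactly one edge, and is zero otherwise. The term $\varphi\circ(d+\nu)\cdot\omega$ is zero if $\gamma$ has at most one edge, by Lemma~\ref{key}. If $\gamma$ has more edges, the same lemma shows that it equals $\mu_\gamma\circ\bigotimes_vf^0$: both maps send $u_\delta$ to $c_\delta\omega$ and vanish outside $B_{2,0}$. This proves \eqref{dcond}.

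On $\cQ(1,4)$ the function $\varphi$ is supported in defect $2$, so $f$ induces the identity on $\cP^0$. By Lemma~\ref{weights} and Corollary~\ref{line}, the complement $\cP^+$ is the line $\Q\omega$. On it $f^0$ induces zero and $\varphi\cdot\omega$ induces a nonzero scalar. Hence $f$ is an $\infty$-quasi-isomorphism.
\end{proof}

\begin{remark}\label{converse}
The same computations show that \eqref{hyp} is necessary. Lemma~\ref{structure} holds for any $S_4$-invariant function $c$. Suppose that the resulting structure receives an $\infty$-quasi-isomorphism from $\cQ$ which sends each $u_{g,n}$ to $[u_{g,n}]$, and let $\psi$ be its $\omega$-coordinate. By Lemma~\ref{weights}, the one-edged operations of $\cP$ land in $\cP^0$. So \eqref{dcond} gives $\psi\circ(d+\nu)=0$ on $B_{0,0}\oplus B_{1,0}$, and $\psi(\nu u_\delta)=c_\delta$.

The calculation \eqref{chain1}, applied to $\psi$, now forces $\sum c_\delta[\delta]=0$, and \eqref{chain2} gives $\psi(\epsilon)=-c_{2,2}$. The map on homology is the identity on $\cP^0$, which the classes $[u_{g,n}]$ generate, so its surjectivity forces $c_{2,2}\neq0$. Getzler shows in \cite[Section 1]{Get} that the two relations of Theorem~\ref{getzler} span all relations among the nine classes $[\delta_\bullet]$. Hence $c$ has the form \eqref{table} with $\se\ne0$.
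\end{remark}

\end{document}
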